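\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,enumitem}
\usepackage[UKenglish]{babel}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}

\title{Competitive Prices from Strategic Bids:\\ Revenue Guarantees for the Arctic Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When buyers have budgets and linear valuations, competitive prices maximise the seller's revenue, provided that buyers report their demand truthfully. We drop this proviso. Market-clearing auctions can have equilibria with almost no revenue however many buyers compete. We show that the Arctic auction does not. In every pure Nash equilibrium, with any number of goods, the seller loses at most a fraction $\frac12\sqrt H+\frac58H$ of the optimal revenue, where $H$ is the buyers' Herfindahl--Hirschman index at the competitive allocation. The constant $\frac12$ is sharp, and no richer bidding language improves on it. The bound $\sqrt H+H$ holds for all mixed, correlated and coarse correlated equilibria, and extends to independent private values and budgets. Under arbitrary correlation, prices, revenue and welfare remain nearly competitive if budgets are small and values are bounded multiples of competitive prices.

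\medskip
\noindent\textbf{Keywords:} competitive equilibrium, revenue maximisation, strategic bidding, budget constraints, uniform-price auctions, Arctic auction

\medskip
\noindent\textbf{JEL codes:} C72, D44, D47
\end{abstract}

\section{Introduction}

A seller who collects demand schedules and clears the market can do only as well as the schedules allow. If they are truthful, and buyers have budgets and linear valuations, she does very well. \citet{FGL} show that competitive prices then maximise both her revenue and social welfare among all outcomes that uniform prices can support. But buyers who know how prices are set have no reason to be truthful. Since \citet{Wilson} it has been known that a market-clearing auction can have equilibria with revenue near zero, and that adding buyers does not remove them. This paper asks whether the coincidence of revenue and welfare survives strategic bidding.

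We study the Arctic auction of \citet{Klemperer}, which was designed for the exchange of blocked funds in Iceland and has been proposed for restructuring sovereign debt \citep[see][]{BKL}. A bid consists of a sum of money and a limit price for each good. Each buyer may divide his budget among any number of bids, and the seller clears the market at uniform prices. We allow buyers to overbid, to play dominated strategies, and to use bids on one good to retaliate for competition on another.

Our main result is that every equilibrium is nearly competitive unless the buyers' side of the market is concentrated. We measure concentration by the Herfindahl--Hirschman index $H$: the sum of the buyers' squared shares of a good in the \emph{competitive} allocation, averaged over goods with revenue weights. If $R^*$ is the optimal revenue from uniform prices under truthful demand, then every pure Nash equilibrium earns at least
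\[
\Big(1-\tfrac12\sqrt H-\tfrac58H\Big)R^*
\]
(Theorem~\ref{thm:nash}). This holds in every market, whatever the number of goods and the range of values and budgets. Conversely, every market-clearing auction whose language includes arctic bids has equilibria that lose more than $\frac12\sqrt H$ (Proposition~\ref{prop:sharp}). The worst-case loss of the Arctic auction is therefore $(\frac12+o(1))\sqrt H$ as $H\to0$, and it is asymptotically the best auction in this class.

The guarantee does not depend on complete information or on Nash play. The loss is at most $\sqrt H+H$ in every coarse correlated equilibrium, and in every Bayes--Nash equilibrium with independent private values and budgets. Prices and welfare are also close to their competitive levels (Theorem~\ref{thm:indep}). The same theorem covers common-value shocks about which buyers hold arbitrary information. It also covers markets such as online advertising, where each good has one winner but many close rivals. Finally, Theorem~\ref{thm:corr} allows values and budgets to be arbitrarily correlated, and compares the outcome with the competitive equilibrium of the realised market.

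These results rest on the property that also drives the theorem of \citeauthor{FGL}: an arctic bid never spends more when prices rise. For the seller, this means that withholding supply does not pay. For a buyer, it means that rivals cannot threaten him with steep demand curves. With several goods this is not the end of the argument, because a rival who is displaced from one good moves his money to another, where the deviating buyer may have much to lose. The main work is to control these spillovers without any dependence on the number of goods.

\subsection{Related Literature}

Low-price equilibria of uniform-price auctions were identified by \citet{Wilson} and \citet{BZ93}. For a single good, they can be limited or removed by letting supply respond to the bids \citep{BZ01,LP,McAdams}. The closest idea to ours is that of \citet{BZ01}: if the seller may withhold supply after seeing the bids, then inelastic schedules lose their force. The Arctic language imposes the corresponding elasticity directly. We treat many substitute goods, heterogeneous budgets and private information. That a smaller message space can remove bad equilibria is a theme of \citet{Milgrom}.

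With many goods, equilibria of the demand-schedule game need not approach competitive equilibrium as the economy grows \citep{OS}. Convergence has been obtained under regularity conditions on the reported demands \citep{JM}, or by adding uncertainty about supply or participation \citep{Swinkels,FILRS,CT}. We need neither. The closest multi-good result is due to \citet{CT}, who show that the welfare loss in the Fisher market game vanishes as budgets become small. They allow more general substitutes preferences. However, their budgets are public and money has no value to buyers, so revenue is constant. Our question does not arise in their model.

Bids that commit a fixed sum to a single good give the trading-post game of \citet{SS}, also known as proportional allocation. Its welfare guarantees with budgets are studied by \citet{CV} and \citet{BGM}. \citet{CLP} show that competitive spending is an approximate equilibrium of this game in large markets. Constant-factor guarantees for liquid welfare in other auctions with budgets are given by \citet{FLS} and \citet{KST}. For a single good, \citet{BF} obtain about half of the optimal revenue in equilibria without overbidding, and \citet{CFS} compare proportional mechanisms with the Vickrey auction. In Cournot markets, \citet{CW} relate margins to the Herfindahl--Hirschman index of \emph{equilibrium} shares, whereas our index is computed from the primitives.

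Recent work on the Arctic auction concerns computing its outcome for given bids \citep{GTV,BKL}. We know of no earlier revenue guarantee for it with strategic buyers. Theorems~\ref{thm:indep} and~\ref{thm:corr} follow the smoothness method of summing the gains from fixed deviations \citep{Roughgarden,ST}. Theorem~\ref{thm:nash} needs a different argument.

\paragraph*{Organisation.} Section~\ref{sec:examples} gives examples and Section~\ref{sec:market} sets up the market and the auction. Section~\ref{sec:impact} bounds a buyer's effect on prices. Section~\ref{sec:nash} proves the sharp bound for Nash equilibria, Section~\ref{sec:bayes} treats learning and private information, and Section~\ref{sec:conclusion} concludes.

\paragraph*{Notation.} We write $[n]=\{1,\dots,n\}$, $a^+=\max\{a,0\}$ and $p(S)=\sum_{j\in S}p_j$. The $j$-th unit vector is $e^j$, and inequalities between vectors hold in every coordinate.

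\section{Examples: Low Prices, Money Bids, and Concentration}\label{sec:examples}

Each example has one divisible good in unit supply. The first is a version of Wilson's, and shows what goes wrong with unrestricted demand schedules.

\begin{example}\label{ex:wilson}
There are $k\ge2$ buyers, each with value $1$ and budget $1/k$, so the competitive revenue is $1$. Fix $\varepsilon\in(0,\frac12]$. Suppose that each buyer reports the affordable schedule
\[
d(p)=\frac1k\Big(1-\frac{p-\varepsilon}{(k-1)(1-\varepsilon)}\Big)\qquad(0\le p\le1),
\]
and zero demand at higher prices. The market clears at $\varepsilon$. A buyer who moves the price to $p\le1$ obtains the quantity $1-(k-1)d(p)$ and the utility $(1-p)(1+p-2\varepsilon)/(k(1-\varepsilon))$. This is largest at $p=\varepsilon$. So for every $k$ there are equilibria with arbitrarily small revenue.
\end{example}

In this example, spending $p\,d(p)$ rises with the price near $\varepsilon$. Arctic bids cannot express such a schedule.

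\begin{example}\label{ex:identical}
Let the same buyers submit arctic bids. Since his rivals' spending cannot rise with the price, a buyer who holds a share $x$ at price $p$ can expand at a marginal cost of at most $p/(1-x)$. Some buyer has $x\le1/k$, and if $p<1$ he has money left. So every pure equilibrium has $p\ge1-1/k$.
\end{example}

Here $H=1/k$, which suggests a loss of order $H$. The next example shows that this is too optimistic.

\begin{example}\label{ex:large}
One buyer has value $1$ and budget $s\in(0,1)$. There are also $N\ge2$ small buyers, each with value $2$ and budget $(1-s)/N$. The competitive price is $1$, and $H=s^2+(1-s)^2/N$. If the small buyers commit their budgets and the large buyer spends $t$, his utility is $t/(t+1-s)-t$. His best response sets the price to $\sqrt{1-s}$. This is an equilibrium (see Section~\ref{sec:sharp}), and it loses $1-\sqrt{1-s}>s/2$. For large $N$, the loss exceeds $\frac12\sqrt H$.
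\end{example}

We will show that Example~\ref{ex:large} is asymptotically the worst case among all markets.

\section{The Market}\label{sec:market}

A seller offers $n$ divisible goods to $m$ buyers at zero cost. Units are chosen so that each supply is $1$. Buyer $i$ has values $v^i\in\R^n_+$ and a budget $\beta^i>0$. His utility from bundle $x$ at prices $p$ is $v^i\cdot x-p\cdot x$, and he cannot pay more than $\beta^i$. Every good is valued positively by some buyer. We treat unspent money as an option $0$ whose value and price are both $1$. At positive prices $p$, the best \emph{bang-per-buck} of buyer $i$ is
\[
\alpha^i(p)=\max\Big\{1,\ \max_{j\in[n]}v^i_j/p_j\Big\}.
\]
He \emph{demands} any bundle obtained by dividing his budget among the options that attain $\alpha^i(p)$, and then has utility $\beta^i(\alpha^i(p)-1)$. An outcome is \emph{feasible} if every buyer receives a demanded bundle and no supply is exceeded. It is a \emph{competitive equilibrium} if, in addition, every good with a positive price is sold out. Social welfare is $\sum_iv^i\cdot x^i$.

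\begin{proposition}[\citealp{FGL}]\label{prop:fgl}
A competitive equilibrium exists, and its prices $p^*$ are unique and positive. It maximises both revenue and social welfare among feasible outcomes.
\end{proposition}

We write $R^*=\sum_jp^*_j$ and $\SW^*$ for these maxima. For positive prices $q$ and bundles $(z^i)$ that add up to the supply, the \emph{Herfindahl--Hirschman index} is
\[
H(q,z)=\frac{\sum_jq_j\sum_i(z^i_j)^2}{\sum_jq_j}\in(0,1].
\]
It is at most the largest share $z^i_j$. If each buyer belongs to a group of $k$ identical buyers, then some competitive allocation has $H\le1/k$.

\subsection{The Auction}

An \emph{arctic bid} consists of a vector $b\in\R^n_+$ and a positive sum of money. It has the demand of a buyer with values $b$ and that budget, and it \emph{names} the goods with $b_j>0$. A strategy of buyer $i$ is a finite, possibly empty, collection of bids whose sums total at most $\beta^i$.

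The seller implements a competitive equilibrium of the market formed by the bids. Goods that no bid names stay unsold at price zero. By Proposition~\ref{prop:fgl}, the bids determine the prices $p$, and the seller has no wish to depart from these prices once she has seen the bids. Ties in the allocation may be broken by any rule. Total spending on good $j$ is $p_j$, so revenue is $R=\sum_jp_j$.

Fix a number $L$ larger than twice the total of all budgets. For $t\in\R^n_+$, the \emph{money bid} $t$ consists of one arctic bid for each $j$ with $t_j>0$, having vector $Le^j$ and sum $t_j$. No price can exceed the total money bid, so the limit $L$ never binds. The money bid $t$ thus spends exactly $t_j$ on good $j$ and receives $t_j/p_j$ units of it.

\section{Price Impact}\label{sec:impact}

In this section we fix the bids of all buyers but one, and call them the \emph{rival} bids. We compare two collections of bids by the remaining buyer. The first leads to prices $p$, and he spends $t_j$ on good $j$. The second leads to prices $p'$, and he spends $t'_j$. The goods whose prices rise the most can only lose rival money.

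\begin{lemma}\label{lem:level}
For $\lambda\in(0,1]$, let $J_\lambda=\{j\mid p_j<\lambda p'_j\}$. Then
\[
p'(J_\lambda)-p(J_\lambda)\le t'(J_\lambda)-t(J_\lambda).
\]
\end{lemma}
\begin{proof}
Consider a rival bid $b$ that spends something on a good $j\in J_\lambda$ at $p'$. Then $b_j/p'_j\ge1$, and $b_j/p'_j\ge b_l/p'_l$ for every good $l$ it names. Named goods have positive prices in both outcomes. Hence $b_j/p_j>b_j/(\lambda p'_j)\ge1$, and for every named good $l\notin J_\lambda$,
\[
\frac{b_l}{p_l}\le\frac{b_l}{\lambda p'_l}\le\frac{b_j}{\lambda p'_j}<\frac{b_j}{p_j}.
\]
So at $p$ the bid spends its whole sum within $J_\lambda$. Rival spending on $J_\lambda$ is therefore no larger at $p'$ than at $p$. That is, $p'(J_\lambda)-t'(J_\lambda)\le p(J_\lambda)-t(J_\lambda)$.
\end{proof}

\begin{lemma}\label{lem:impact}
The two outcomes satisfy the following.
\begin{enumerate}[label=(\alph*)]
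\item If $t'\le t$, then $p'\le p$.
\item For every good $j$, we have $p'_j\le p_j+t'([n])$.
\item $\sum_jt'_j\log p'_j\le\sum_jt'_j\log(p_j+t'_j)$, where terms with $t'_j=0$ are zero.
\end{enumerate}
\end{lemma}

Parts (a) and (b) are close to the comparative statics in \citet{Conitzer}. Part (c) handles spillovers. An individual price can rise by more than the buyer spends on that good, but his spending-weighted geometric mean price is no higher than it would be if all rival money stayed in place.

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:level} with $\lambda=1$. For (c), we claim that every $j\in J_1$ satisfies
\begin{equation}\label{eq:log}
t'_j\log\frac{p'_j}{p_j+t'_j}\le(p'_j-p_j-t'_j)\Big(1-\frac{p_j}{p'_j}\Big).
\end{equation}
If $t'_j=0$, the right side is positive. Otherwise put $w=p'_j/(p_j+t'_j)$, and add the inequalities $(p_j+t'_j)\log w\le(p_j+t'_j)(w-1)$ and $-p_j\log w\le p_j(1/w-1)$.

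Now $1-p_j/p'_j$ is the length of the set of $\lambda\in(0,1]$ with $j\in J_\lambda$. So the right sides of \eqref{eq:log} add up to
\[
\int_0^1\big(p'(J_\lambda)-p(J_\lambda)-t'(J_\lambda)\big)\,d\lambda,
\]
which is at most zero by Lemma~\ref{lem:level}. For $j\notin J_1$ we have $p'_j\le p_j+t'_j$, so these goods also contribute at most zero.
\end{proof}

\section{Revenue in Nash Equilibrium}\label{sec:nash}

We state the main theorem for a benchmark more general than competitive equilibrium.

\begin{definition}
A \emph{rationed outcome} $(q,z)$ consists of positive prices $q$ and bundles $(z^i)$ adding up to the supply, such that $q\cdot z^i\le\beta^i$, and $z^i_j>0$ only if $v^i_j/q_j=\alpha^i(q)$.
\end{definition}

Buyers in a rationed outcome receive only their best goods, but may receive less than they demand. Every competitive equilibrium qualifies. So does a competitive equilibrium among a subset of the buyers, or one in which some budgets have been reduced.

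\begin{theorem}\label{thm:nash}
Let $(q,z)$ be a rationed outcome and let $H=H(q,z)$. The prices $p$ in any pure Nash equilibrium of the Arctic auction satisfy
\[
\sum_j(q_j-p_j)^+\le\Big(\tfrac12\sqrt H+\tfrac58H\Big)\sum_jq_j.
\]
In particular, if $H$ is the index of a competitive equilibrium, then $R\ge(1-\frac12\sqrt H-\frac58H)R^*$.
\end{theorem}

The general benchmark shows that the guarantee from a competitive group of buyers survives the arrival of further buyers, however large. The theorem is also informative in small markets: $H\le\frac12$ already secures a third of the benchmark. Pure equilibria exist whenever each good is valued by at least two buyers (Proposition~\ref{prop:exist}).

We first find out what can deter a buyer from purchasing more of a cheap good (Section~\ref{sec:deter}). We then show that the market cannot supply enough deterrence to keep prices low (Section~\ref{sec:shortfall}).

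\subsection{What Deters a Buyer}\label{sec:deter}

Fix a pure equilibrium with prices $p$. We consider one buyer and drop his index. Let $x$ be his bundle, $t_j=p_jx_j$ his spending, and $t_0=\beta-t([n])$ his unspent money. Let $V(t')$ be the value of the bundle he would obtain from the money bid $t'$. This is defined even if $t'$ slightly exceeds his budget.

If he replaces his bids by the money bid $t$, the same outcome clears the market. Since prices are unique, $V(t)=v\cdot x$. More generally, we can evaluate $V(t')$ by exhibiting any market-clearing outcome for $t'$ and the rival bids.

\begin{lemma}\label{lem:mu}
All prices are positive. Let $w_j=v_j/p_j$ for $j\in[n]$, let $w_0=1$, and let $\mu$ be the smallest $w_k$ among the options $k\in\{0,\dots,n\}$ with $t_k>0$. Then $\mu\ge1$, and for all sufficiently small $d\in\R^n_+$,
\begin{equation}\label{eq:mu}
V(t+d)\le V(t)+\mu\,d([n]).
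\end{equation}
\end{lemma}
\begin{proof}
Suppose $p_j=0$, so that no bid names $j$. Take a buyer who values $j$, and let him switch to the money bid $(1-\varepsilon)t+\varepsilon\beta e^j$. His bid on $j$ affects no other price, and by Lemma~\ref{lem:impact}(a) no other price rises. He gains all of good $j$, keeps at least $(1-\varepsilon)x$, and pays at most $\varepsilon\beta$ more. This is profitable for small $\varepsilon$, a contradiction.

If $t_k>0$ and $w_k<1$, then dropping good $k$ from the money bid $t$ raises no price and so is profitable. Hence $\mu\ge1$.

Let $k$ attain $\mu$, and suppose $D=d([n])\le t_k$. If $k=0$, then $t+d$ is within budget and \eqref{eq:mu} is the equilibrium condition. Otherwise, let $p'$ be the prices under $t+d$. By Lemma~\ref{lem:impact}(a), we have $p'\ge p$, and the money bid $t+d-De^k$ leads to prices at most $p'$. That bid costs the same as $t$, so
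\[
V(t)\ge V(t+d-De^k)\ge V(t+d)-Dv_k/p'_k\ge V(t+d)-\mu D.\qedhere
\]
\end{proof}

The next lemma is the key step. A buyer can be kept away from attractive goods only by the money he already spends on goods that are similarly attractive.

\begin{lemma}\label{lem:deter}
Let $\omega\ge\mu$ and $G=\{j\in[n]\mid w_j>\omega\}$. Then
\[
t(G)\ge\sum_{j\in G}\Big(\frac{v_j}{\mu}-p_j\Big)(1-x_j).
\]
\end{lemma}
\begin{proof}
Draw an arc from good $j$ to option $k\in\{0,\dots,n\}$ if some rival bid spends a positive amount on $j$ and $k$ also maximises that bid's bang-per-buck at $p$. Along a path from $j$ to $k$, we can \emph{shift} a small amount of rival money from $j$ to $k$. To do so, the bid associated with each arc moves that amount from the tail of the arc to its head. Every bid still receives a demanded bundle at $p$, and spending on intermediate goods is unchanged.

Let $C$ be the set of options reachable from $G$, including $G$ itself. We make two observations.

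\emph{First, $0\notin C$.} Otherwise there is a path from some $j\in G$ to $0$. Let the buyer add $\varepsilon$ to $t_j$, and shift $\varepsilon$ along the path. The market still clears at $p$, so his value rises by $w_j\varepsilon>\mu\varepsilon$. This contradicts \eqref{eq:mu}.

\emph{Second, $t_k=0$ for $k\in C\setminus G$.} Otherwise take a path from some $j\in G$ to $k$. Let the buyer move $\varepsilon$ of his own money from $k$ to $j$, and shift $\varepsilon$ along the path. The market still clears at $p$, and he gains $(w_j-w_k)\varepsilon>0$.

We now let the buyer raise all prices in $C$ in proportion. For each $k\in C\setminus G$, choose a path to $k$ from some good $j(k)\in G$. Set $d_j=0$ for $j\notin G$, and
\[
d_j=\varepsilon\Big(p_j+\sum_{k:\,j(k)=j}p_k\Big)\qquad(j\in G),
\]
so that $d([n])=\varepsilon p(C)$. Let him bid $t+d$, and shift $\varepsilon p_k$ along the path to each $k\in C\setminus G$. Total spending is now $(1+\varepsilon)p_j$ on each $j\in C$ and $p_j$ on every other good.

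For small $\varepsilon$, these totals are the market-clearing prices. Indeed, a rival bid that spends on $C$ has all its best options in $C$, by the definition of the arcs. These options remain best when their prices rise by a small common factor. Any other rival bid is untouched by the shifts, and its choice remains optimal because only prices in $C$ have risen.

The buyer holds nothing in $C\setminus G$, and $w_j>\mu$ on $G$. Therefore
\[
V(t+d)-V(t)=\sum_{j\in G}w_j\frac{d_j-\varepsilon t_j}{1+\varepsilon}
\ge\frac{\varepsilon}{1+\varepsilon}\Big(\sum_{j\in G}w_j(p_j-t_j)+\mu\,p(C\setminus G)\Big).
\]
By \eqref{eq:mu}, the left side is at most $\mu\varepsilon p(C)$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\sum_{j\in G}w_j(p_j-t_j)\le\mu\,p(G)$. Equivalently, $\sum_{j\in G}(w_j-\mu)p_j(1-x_j)\le\mu\,t(G)$.
\end{proof}

\subsection{Bounding the Shortfall}\label{sec:shortfall}

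\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Let $\delta_j=(1-p_j/q_j)^+$ be the discount on good $j$. For $\tau\in(0,1)$, let $S_\tau=\{j\mid\delta_j>\tau\}$. Fix $\kappa\in(0,1)$, to be chosen later. We compare each buyer's spending on $S_\tau$ in the benchmark and in the equilibrium.

Fix a buyer and drop his index. Put
\[
a=\alpha(q),\qquad\tau_0=(1-a/\mu)^+,\qquad g_j=(\delta_j-\tau_0)^+\le\delta_j,\qquad Z=\{j\mid z_j>0\}.
\]
Let $G_\tau=\{j\mid w_j>a/(1-\tau)\}$. Since $v_j\le aq_j$, with equality on $Z$, we have
\[
S_\tau\cap Z\subseteq G_\tau\subseteq S_\tau.
\]

\emph{Case 1: $\tau<\tau_0$.} Then $\mu>a/(1-\tau)>1$. So the buyer spends his whole budget, and spends it within $G_\tau$. Hence $\sum_{j\in S_\tau}(q_jz_j-t_j)\le0$.

\emph{Case 2: $\tau\ge\tau_0$.} Then $a/(1-\tau)\ge\mu$, so Lemma~\ref{lem:deter} applies to $G_\tau$, and all terms in its sum are non-negative. For $j\in S_\tau\cap Z$, we have $v_j/\mu-p_j=q_j(a/\mu-1+\delta_j)\ge q_jg_j$. This gives the first of the two inequalities
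\[
t(S_\tau)\ge\sum_{j\in S_\tau\cap Z}q_jg_j(1-x_j),\qquad
t(S_\tau)\ge\sum_{j\in S_\tau\cap Z}q_j(1-\delta_j)x_j.
\]
The second holds because $t_j=q_j(1-\delta_j)x_j$ on $S_\tau$. We average them with weights $1-\kappa$ and $\kappa$. As $(1-\kappa)g_j-\kappa(1-\delta_j)\le\delta_j-\kappa$, we obtain
\[
\sum_{j\in S_\tau}(q_jz_j-t_j)\le\sum_{j\in S_\tau\cap Z}q_j\big[z_j-(1-\kappa)g_j+x_j(\delta_j-\kappa)^+\big].
\]

Now integrate over $\tau$. Good $j$ belongs to $S_\tau$ for a set of $\tau\ge\tau_0$ of length $g_j$. Since $g\,(z-(1-\kappa)g)\le z^2/(4(1-\kappa))$ for every $g$, the two cases give
\begin{equation}\label{eq:onebuyer}
\int_0^1\sum_{j\in S_\tau}(q_jz_j-t_j)\,d\tau\le\sum_jq_j\Big[\frac{z_j^2}{4(1-\kappa)}+x_j\delta_j(\delta_j-\kappa)^+\Big].
\end{equation}

Next sum \eqref{eq:onebuyer} over the buyers. Each good is sold out in both outcomes, so the integrand becomes $\sum_{j\in S_\tau}q_j\delta_j$, whose integral is $\sum_jq_j\delta_j^2$. Writing $Q=\sum_jq_j$ and rearranging,
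\[
\sum_jq_j\,\delta_j\min\{\delta_j,\kappa\}\le\frac{HQ}{4(1-\kappa)}.
\]
We have $\delta\min\{\delta,\kappa\}\ge\kappa\delta-\kappa^2/4$ for all $\delta\ge0$, so
\[
\frac1Q\sum_jq_j\delta_j\le\frac\kappa4+\frac{H}{4\kappa(1-\kappa)}.
\]
Finally, let $h=\sqrt H\in(0,1]$ and $\kappa=h/(1+h)$. The right side equals
\[
\frac h4\Big(\frac1{1+h}+(1+h)^2\Big)\le\frac h4\Big(1-\frac h2+1+3h\Big)=\frac h2+\frac{5h^2}8.\qedhere
\]
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

By a \emph{market-clearing auction} we mean any mechanism of the following kind. Buyers report demand correspondences that respect their budgets, using a language that includes money bids. The seller implements a competitive equilibrium of the reports, and there is no trade if none exists. Examples are the Arctic auction and the auction with unrestricted schedules.

\begin{lemma}\label{lem:money}
Let $(t^i)$ be money bids within budget such that each good receives money from at least two buyers. Put $p_j=\sum_it^i_j$ and $x^i_j=t^i_j/p_j$. Suppose that each buyer has a number $\mu^i\ge1$, equal to $1$ unless his budget is exhausted, such that
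\begin{equation}\label{eq:kkt}
v^i_j(1-x^i_j)/p_j\le\mu^i\quad\text{for all }j,\text{ with equality if }t^i_j>0.
\end{equation}
Then $(t^i)$ is a Nash equilibrium of every market-clearing auction.
\end{lemma}
\begin{proof}
Let $o_j>0$ be the rival money on good $j$. Whatever buyer $i$ reports, if he ends up spending $t_j$ on good $j$, then its price is $t_j+o_j$. His utility is then $\sum_j\big(v^i_jt_j/(t_j+o_j)-t_j\big)$. This function is concave, and \eqref{eq:kkt} gives the first-order conditions for maximising it within his budget. Its maximum is non-negative, so forcing no trade does not help either.
\end{proof}

\begin{proposition}\label{prop:sharp}
Every market-clearing auction has pure Nash equilibria of the following two kinds, where $H$ is the index of a competitive equilibrium.
\begin{enumerate}[label=(\roman*)]
\item In markets with one good and arbitrarily small $H$, revenue is below $(1-\frac12\sqrt H)R^*$.
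\item For each $k\ge2$, in a market made up of groups of $k$ identical buyers, with $H=1/k$, revenue is below $(1-\frac1{6\sqrt k})R^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), take Example~\ref{ex:large} with $p=\sqrt{1-s}$. The large buyer spends $p-(1-s)\in(0,s)$ and has $1-x=p$, so \eqref{eq:kkt} holds with $\mu=1$. Each small buyer exhausts his budget and has $x\le\frac12$, so \eqref{eq:kkt} holds with $\mu=2(1-x)/p\ge1$. The loss exceeds $\frac12\sqrt H$ when $N$ is large, and $H$ can be made as close to $s^2$ as we like. Part (ii) is proved in the appendix.
\end{proof}

Part (ii) contrasts with the loss of $1/k$ in Example~\ref{ex:identical}. With many goods, small distortions accumulate along a chain of substitutes, and the worst-case loss in $k$-fold replicated markets is of order exactly $1/\sqrt k$.

\section{Learning and Private Information}\label{sec:bayes}

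We now let each buyer have a random \emph{type} $(v^i,\beta^i)$, drawn from a finite set and known to him. There is also a random quality shock $\xi$ with finite support, positive entries and $\E\xi_j=1$. Buyer $i$ values bundle $x$ at $\sum_j\xi_jv^i_jx_j$. The limit $L$ in money bids is taken large enough for every profile of types.

\begin{definition}
A \emph{coarse equilibrium} is a joint distribution of types, shock and strategies in which no type of any buyer can raise his conditional expected utility by switching to a fixed strategy.
\end{definition}

With deterministic types and $\xi\equiv1$, this is coarse correlated equilibrium, which includes mixed and correlated equilibria. In general it includes every Bayes--Nash equilibrium, whatever signals the buyers observe in addition to their own types.

\subsection{Independent Types}

We call a coarse equilibrium \emph{independent} if each buyer's type is independent of the pair consisting of $\xi$ and his rivals' bids. This is automatic when types are deterministic. It also holds in every Bayes--Nash equilibrium if types are mutually independent and independent of the shock and signals. The signals may carry any information about the shock.

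Let $\theta$ range over the types of all buyers, with probability $\pi^\theta>0$, values $v^\theta$ and budget $\beta^\theta$. Assume that each good is valued by some type. The \emph{expected market} has one buyer for each $\theta$, with values $v^\theta$ and budget $\pi^\theta\beta^\theta$. In this subsection, $p^*$, $R^*$ and $\SW^*$ refer to that market, which is the original one if types are deterministic. Put $\alpha^\theta=\alpha^\theta(p^*)$ and $u^\theta_*=\beta^\theta(\alpha^\theta-1)$, so that $\SW^*=\sum_\theta\pi^\theta u^\theta_*+R^*$.

A \emph{plan} gives each type a bundle $z^\theta$ of goods that he values positively. We require that $\sum_\theta\pi^\theta z^\theta_j=1$ for every $j$, and that $p^*\cdot z^\theta\le\beta^\theta$, with equality if $\alpha^\theta>1$. Define
\[
\ell^\theta_j=\E\log\frac{\alpha^\theta p^*_j}{\xi_jv^\theta_j}\ge0,\qquad
H=\frac1{R^*}\sum_{\theta,j}\pi^\theta p^*_j(z^\theta_j)^2,\qquad
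\Gamma=\frac1{R^*}\sum_{\theta,j}\pi^\theta p^*_jz^\theta_j\ell^\theta_j,
\]
where terms with $z^\theta_j=0$ are omitted. The competitive allocation, with each bundle divided by $\pi^\theta$, is a plan. For this plan $\Gamma=0$ if there is no shock, and in general $\Gamma$ is the revenue-weighted average of $-\E\log\xi_j$.

\begin{theorem}\label{thm:indep}
Fix a plan and let $\eta=H+\Gamma$. Every independent coarse equilibrium satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\E R\ge(1-\sqrt\eta-H)R^*$;
\item $\E\sum_j|p_j-p^*_j|\le(\sqrt{2\eta}+3\eta)R^*$;
\item expected social welfare is at least $\SW^*-A(\sqrt{2\eta}+4\eta)R^*$, where $A=\max_\theta\alpha^\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U^\theta$ be the expected utility of type $\theta$ in equilibrium, and put $r_j=p_j/p^*_j$ and $\rho=\E R/R^*$. We bound $\sum_\theta\pi^\theta(U^\theta-u^\theta_*)/\alpha^\theta$ from both sides.

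\emph{Upper bound.} We have $v^\theta_j\le\alpha^\theta p^*_j$, and payments are within budget. So a buyer of type $\theta$ who receives $x$ has utility at most $u^\theta_*+\alpha^\theta\sum_j(\xi_jp^*_j-p_j)x_j$. Goods with positive prices are sold out and $\E\xi_j=1$, so
\begin{equation}\label{eq:upper}
\sum_\theta\pi^\theta\,\frac{U^\theta-u^\theta_*}{\alpha^\theta}\le(1-\rho)R^*.
\end{equation}

\emph{Lower bound.} Let type $\theta$ of buyer $i$ switch to the money bid $t_j=p^*_jz^\theta_j$, with total $T^\theta$. Note that $u^\theta_*=(\alpha^\theta-1)T^\theta$. Suppose $T^\theta>0$, and let sums run over the goods with $t_j>0$. Let $p'$ be the new prices, and let $p^{-i}$ be the prices when $i$ submits no bid. By the inequality of arithmetic and geometric means and Lemma~\ref{lem:impact}(c), the value he obtains is
\[
\sum_jt_j\frac{\xi_jv^\theta_j}{p'_j}\ge T^\theta\exp\Big(\sum_j\frac{t_j}{T^\theta}\log\frac{\xi_jv^\theta_j}{p^{-i}_j+t_j}\Big).
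\]
By independence, conditioning on $\theta$ does not change the distribution of $(\xi,p^{-i})$. Also $p^{-i}\le p$ by Lemma~\ref{lem:impact}(a). Jensen's inequality and the equilibrium condition therefore give
\begin{equation}\label{eq:lower}
\frac{U^\theta-u^\theta_*}{\alpha^\theta}\ge T^\theta\big(e^{M^\theta}-1\big),\qquad
M^\theta=-\sum_j\frac{t_j}{T^\theta}\Big(\ell^\theta_j+\E\log(r_j+z^\theta_j)\Big).
\end{equation}
If $T^\theta=0$, the inequality holds with $M^\theta=0$, as the buyer can abstain.

\emph{Combining the bounds.} Let $h_j=\sum_\theta\pi^\theta(z^\theta_j)^2$. Draw a good $j$ with probability $p^*_j/R^*$, independently of the play, and put $Y=r_j+h_j$. Then $\E Y=\rho+H$. For each $j$ the weights $\pi^\theta z^\theta_j$ sum to one, so concavity of the logarithm gives
\[
\sum_\theta\frac{\pi^\theta T^\theta}{R^*}M^\theta\ge-\Gamma-\E\log Y.
\]
The weights $\pi^\theta T^\theta/R^*$ also sum to one. Hence \eqref{eq:upper}, \eqref{eq:lower} and convexity of the exponential yield
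\begin{equation}\label{eq:master}
\exp(-\Gamma-\E\log Y)\le2+H-\E Y.
\end{equation}

For (i), put $y=\E Y$. The left side of \eqref{eq:master} is at least $e^{-\Gamma}/y\ge(1-\Gamma)/y$. It follows that $(1-y)^2\le\Gamma+Hy$. So either $y>1$ or $1-y\le\sqrt\eta$, and in both cases $\rho=y-H\ge1-\sqrt\eta-H$.

For (ii), the inequality $e^s\ge1+s$ turns \eqref{eq:master} into $\E[Y-1-\log Y]\le\eta$. Now $Y-1-\log Y\ge(Y-1)^2/(2\max\{1,Y\})$. With $d=\E|Y-1|$, the Cauchy--Schwarz inequality gives $d^2\le2\eta(1+d)$, and so $d\le\sqrt{2\eta}+2\eta$. Finally, $\E|r_j-1|\le d+H$.

For (iii), we use $e^M-1\ge M$ and $\log(r+z)\le(r-1)^++z$ in \eqref{eq:lower} to get
\[
\sum_\theta\pi^\theta(U^\theta-u^\theta_*)\ge-A\Big(\eta R^*+\E\sum_j(p_j-p^*_j)^+\Big).
\]
Revenue falls short of $R^*$ by at most $\sum_j(p^*_j-p_j)^+$. Welfare is the sum of utilities and revenue, and $A\ge1$, so (iii) follows from (ii).
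\end{proof}

If the equilibrium conditions hold only up to slacks whose $\pi$-weighted sum is $\varepsilon$, the right side of \eqref{eq:master} increases by at most $\varepsilon/R^*$. Parts (i) and (ii) then hold with $\eta+\varepsilon/R^*$ in place of $\eta$. In particular, they apply to the average play of no-regret bidders in a repeated auction.

The freedom to choose the plan matters when goods are numerous and each has a single competitive winner, as in advertising.

\begin{example}
There are $n$ buyers with budget $1$ and $n$ goods, with $v^i_j=\exp(-((j-i)\bmod n)/n)$. All competitive prices are $1$ and buyer $i$ receives all of good $i$, so the competitive allocation has $H=1$. Consider instead the plan that gives him a share $1/k$ of the goods $i,\dots,i+k-1$ (modulo $n$). It has $H=1/k$ and $\Gamma=(k-1)/(2n)$. Taking $k=\lceil\sqrt n\rceil$ gives $\eta\le3/(2\sqrt n)$. So revenue is asymptotically optimal in every coarse equilibrium.
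\end{example}

\subsection{Correlated Types}

When types are correlated, competitive prices may stay uncertain even in a large market. A fixed money bid is then a poor deviation, and buyers need the price-contingent bids of the Arctic language.

Let $\xi\equiv1$, and let the types have any joint distribution under which each good is always valued by someone. Now $p^*$ denotes the competitive prices of the \emph{realised} market, and $R^*$ and $\SW^*$ denote expected competitive revenue and welfare. In each realisation, let
\[
B_j=\max\{\beta^i\mid v^i_j>0\},\qquad a_j=\max_iv^i_j/p^*_j\ge1,
\]
and define $K=\E\big[\sum_jB_ja_j^2\big]/R^*$. If values never exceed $A$ times the competitive price, and no budget exceeds a fraction $\sigma$ of the competitive revenue from any good, then $K\le A^2\sigma$, whatever the number of goods.

\begin{theorem}\label{thm:corr}
Every coarse equilibrium satisfies
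\[
\E R\ge(1-\sqrt{5K}-K)R^*\qquad\text{and}\qquad\E\sum_j|p_j-p^*_j|\le(\sqrt{5K}+6K)R^*.
\]
If $a_j\le A$ for all goods and realisations, then expected social welfare is at least $\SW^*-(A+1)(\sqrt{5K}+5K)R^*$.
\end{theorem}

\begin{proof}
Fix a realisation of types and bids, with prices $p$, bundles $x^i$ and utilities $u^i$. Let $(p^*,z)$ be a competitive equilibrium of the realised market, with utilities $u^i_*$, and write $\alpha^i=\alpha^i(p^*)$. Put
\[
y_j=p_j+B_j,\qquad\tilde u^i=\beta^i(\alpha^i(y)-1).
\]
Suppose that buyer $i$ switches to the single truthful bid $(v^i,\beta^i)$. By Lemma~\ref{lem:impact}(b), each good $j$ that he values then costs at most $y_j$, so he obtains at least $\tilde u^i$. Hence $\E u^i\ge\E\tilde u^i$.

We need three pointwise bounds. First, since $p\cdot x^i\le\beta^i$ and $\alpha^i(y)\ge v^i_j/y_j$,
\begin{equation}\label{eq:c1}
u^i-\tilde u^i\le\sum_jx^i_j\big(v^i_j-\alpha^i(y)p_j\big)\le\sum_jx^i_jv^i_j\frac{B_j}{y_j}=:c^i.
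\end{equation}
Second, $\alpha^i(y)/\alpha^i\ge p^*_j/y_j$ whenever $z^i_j>0$. Moreover, either $p^*\cdot z^i=\beta^i$, or $\alpha^i=1\le\alpha^i(y)$. In both cases,
\begin{equation}\label{eq:c2}
\frac{\tilde u^i-u^i_*}{\alpha^i}=\beta^i\Big(\frac{\alpha^i(y)}{\alpha^i}-1\Big)\ge\sum_jp^*_jz^i_j\Big(\frac{p^*_j}{y_j}-1\Big).
\end{equation}
Third, as in the proof of \eqref{eq:upper}, $\sum_i(u^i-u^i_*)/\alpha^i\le\sum_j(p^*_j-p_j)$. Subtracting this from the sum of \eqref{eq:c2} over buyers gives
\[
\sum_i\frac{\tilde u^i-u^i}{\alpha^i}\ge\sum_j\Big(\frac{(p^*_j-y_j)^2}{y_j}-B_j\Big).
\]

The weights $1/\alpha^i$ depend on the other buyers' types, so we must remove them before using the equilibrium condition. By \eqref{eq:c1}, $\tilde u^i-u^i+c^i\ge0$. As $c^i\ge0$ and $\alpha^i\ge1$, it follows that $(\tilde u^i-u^i)/\alpha^i\le\tilde u^i-u^i+c^i$. Taking expectations,
\[
D:=\E\sum_j\frac{(p^*_j-y_j)^2}{y_j}\le\E\Big[\sum_jB_j+\sum_ic^i\Big]\le\E\sum_j\Big(B_j+\frac{a_jB_jp^*_j}{y_j}\Big).
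\]
Since $B_j\le y_j$,
\[
\frac{a_jB_jp^*_j}{y_j}=a_jB_j+\frac{a_jB_j(p^*_j-y_j)}{y_j}\le a_jB_j+\frac{(p^*_j-y_j)^2}{2y_j}+\frac{a_j^2B_j}2.
\]
Therefore $D\le\E\sum_jB_j(2+2a_j+a_j^2)\le5KR^*$.

Let $d=\E\sum_j|p^*_j-y_j|/R^*$. The Cauchy--Schwarz inequality gives
\[
d^2\le5K\,\frac{\E\sum_jy_j}{R^*}\le5K(1+d),
\]
so $d\le\sqrt{5K}+5K$. As $\E\sum_jB_j\le KR^*$, the bound on prices follows. For revenue, either $\E\sum_jy_j\ge R^*$ or $d\le\sqrt{5K}$. In both cases $\E R=\E\sum_j(y_j-B_j)\ge(1-\sqrt{5K}-K)R^*$.

Finally, $\alpha^ip^*_j=v^i_j\le Ap^*_j$ whenever $z^i_j>0$. So \eqref{eq:c2} implies $\tilde u^i-u^i_*\ge-A\sum_jz^i_j(y_j-p^*_j)^+$. The buyers' expected utilities thus fall short of their competitive total by at most $AdR^*$. Adding the revenue bound completes the proof.
\end{proof}

The order $\sqrt K$ cannot be improved, since the market in Proposition~\ref{prop:sharp}(ii) has $K\le16/k$.

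\section{Conclusion}\label{sec:conclusion}

With truthful buyers, clearing the market is optimal for both revenue and constrained welfare. We have shown that this remains approximately true in every equilibrium when buyers are strategic and the market is not concentrated, provided that they bid in the Arctic language. The revenue loss is governed by a standard measure of concentration and does not grow with the number of goods. Admitting arbitrary demand schedules would destroy the guarantee. Bids denominated in money therefore protect the seller as well as expressing the buyers' budgets.

Several questions remain. For coarse equilibria, our bounds leave the constant in front of $\sqrt H$ between $\frac12$ and $1$. We do not know whether the dependence on values in Theorem~\ref{thm:corr} is necessary, and we prove existence of equilibria only under complete information. It would also be useful to extend the guarantees to a seller with costs.

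\appendix
\section*{Omitted Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii)]
Let $n$ be the largest integer with $n(n+1)\le k$. There are $n$ goods and $n$ groups of $k$ buyers, each buyer having budget $1/k$. For $j\in[n]$, put
\[
p_j=1-\frac j{2k}\ge\frac12,\qquad f_j=\sum_{l=j}^n\frac l{2k}\le\frac14,
\]
and let $f_{n+1}=0$. Each member of group $j$ bids $(1-f_j)/k$ on good $j$. He bids the remaining $f_j/k$ on good $j-1$ if $j\ge2$, and keeps it if $j=1$. Good $j$ receives $1-f_j+f_{j+1}=p_j$ in total. So his shares of goods $j$ and $j-1$ are
\[
x_j=\frac{1-f_j}{kp_j}\le\frac12\qquad\text{and}\qquad x'_j=\frac{f_j}{kp_{j-1}}\le\frac12.
\]

We choose values to fit these bids. Group $1$ values good $1$ at $p_1/(1-x_1)$. Group $j\ge2$ values good $j$ at $2p_j/(1-x_j)$ and good $j-1$ at $2p_{j-1}/(1-x'_j)$. All other values are zero. Lemma~\ref{lem:money} applies with $\mu=1$ for group $1$ and $\mu=2$ for the other groups, so the bids form an equilibrium. Its revenue is $n-f_1$.

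We claim that at prices all equal to $1$, each member of group $j$ demands $1/k$ units of good $j$. Group $1$ values good $1$ at $1$ or more, because $x_1\ge1/(2k)=1-p_1$. For $j\ge2$, group $j$ values good $j$ at $2p_j\ge1$ or more. It also weakly prefers $j$ to $j-1$, because
\[
p_{j-1}x_j-p_jx'_j\ge\frac{1-2f_j}k\ge\frac1{2k}=p_{j-1}-p_j
\]
rearranges to $p_j(1-x'_j)\ge p_{j-1}(1-x_j)$. This proves the claim, so $R^*=n$ and $H=1/k$.

The fraction of revenue lost is $f_1/n=(n+1)/(4k)$. By the choice of $n$, we have $2(n+1)^2\ge(n+1)(n+2)>k$, so this fraction exceeds $1/(6\sqrt k)$. Finally, all values are at most $4$, which gives $K\le16/k$.
\end{proof}

The existence argument is a standard perturbation, as used by \citet{FLZ} for buyers who do not value money.

\begin{proposition}\label{prop:exist}
If each good is valued by at least two buyers, then the Arctic auction has a pure Nash equilibrium.
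\end{proposition}
\begin{proof}
Restrict the buyers to money bids, and add an outside money bid of $\varepsilon>0$ on each good. Strategy sets are then compact and convex, and each payoff is continuous, and concave in the buyer's own bid. So a pure equilibrium exists \citep{Rosen}. It satisfies \eqref{eq:kkt} with $p_j=\varepsilon+\sum_it^i_j$, for multipliers $\mu^i\ge1$ that equal $1$ unless the budget is exhausted.

If buyer $i$ exhausts his budget, then \eqref{eq:kkt} gives $\mu^i\beta^i=\sum_jv^i_jx^i_j(1-x^i_j)\le\sum_jv^i_j$. So the multipliers are bounded by a constant $\bar\mu$ that does not depend on $\varepsilon$. For each good $j$, some buyer $i$ who values it has $x^i_j\le\frac12$, and hence $p_j\ge v^i_j/(2\bar\mu)$.

Let $\varepsilon\to0$ along a sequence on which the bids and multipliers converge. The limit has positive prices and satisfies \eqref{eq:kkt}, with $\mu^i=1$ for each buyer who has money left. If $t^i_j>0$ in the limit, then equality in \eqref{eq:kkt} forces $x^i_j<1$. So each good receives money from at least two buyers, and Lemma~\ref{lem:money} shows that the limit is an equilibrium.
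\end{proof}

\end{document}
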